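# A Neyman Jackknife for Every Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neyman Jackknife of Park and Wager (2026) gives conservative variance estimates for arbitrary estimators under interference, provided that one can compute a spectral gap associated with the design. We remove this requirement. Draw a second assignment from the design, delete the treatments on which the two assignments disagree, and repeat inside the deleted set. For every design on $\{0,1\}^m$, we prove that $k$ rounds of this "folding" have spectral gap exactly $2^{-k}$. The resulting variance inequality is an equality for all linear statistics, and no rule with the same gap deletes any unit less often. The first round needs only a sampler for the design. If the design has density at most $e^D$ relative to a Bernoulli design, as under rerandomization with any acceptance rule, the deleted sets can be as small as a multiple of $\sqrt{m(D+\log m)}$. This order is optimal in the worst case when $D\ge\log m$. For convex balance criteria we show that the barrier disappears: deleting $s$ uniformly random units has effective subset size $s-O(s^{1-c})$, uniformly in $m$.

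## 1 Introduction

A design-based standard error should be available for whichever experiment was run and whichever estimator was used. Park and Wager (2026) solved the second half of this problem. Their Neyman Jackknife deletes a random set of treatments, along with the outcomes those treatments can affect, and recomputes the estimator. The squared change, divided by the spectral gap of a certain Markov chain, overestimates the variance in expectation. This holds for every estimator and every known pattern of interference.

The first half of the problem remained open, because the gap must be derived separately for each design. Park and Wager do so for independent, completely randomized and stratified assignment, and they ask what happens under rerandomization and adaptive designs. The difficulty is real. Under a balance constraint, a small update may be unable to move between parts of the design's support, and then the gap is zero.

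In this paper, we show that the gap never has to be computed. The idea is to let the design choose what to delete. Given the realized assignment, draw an independent assignment from the same design and delete the units on which the two differ. This rule has gap exactly $1/2$ under every design. Repeating it $k$ times gives gap exactly $2^{-k}$, with the smallest possible deletion probabilities (Theorem 1). We thus obtain a finite-sample conservative variance estimator for every combination of known design, estimator and exposure sets. The designs covered include rerandomization, the Gram–Schmidt walk (Harshaw et al., 2024) and covariate-adaptive allocation.

Under interference, a deletion is useful only if it leaves enough outcomes behind, so we next ask how small the deleted sets can be. For designs with density at most $e^D$ relative to independent assignment, and $D\ge\log m$, the worst-case answer is of order $\sqrt{mD}$. Folding attains it (Theorem 7), and no rule does better (Theorem 8).

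Finally, we consider rerandomization with a convex criterion, such as the Mahalanobis distance. Here we determine the gap of plain uniform deletion, with its sharp constant, for all deletion sizes above a threshold that does not depend on $m$ (Theorem 10). Together, these results answer the question of Park and Wager for rerandomization, and for adaptive designs whose law does not depend on unobserved outcomes.

### 1.1 Related Work

For estimators that are linear in the outcomes, conservative variance estimators are available under general designs (Aronow and Samii, 2017; Mukerjee et al., 2018; Middleton, 2021; Harshaw et al., 2026; Klosin and Roth, 2026). The closest in spirit is the contrast approach of Chattopadhyay and Imbens (2026). It uses substitute assignments that agree on half of the units, and applies to the Horvitz–Thompson estimator without interference. Our method reduces to a quadratic form in the linear case, and we claim no novelty for that case. Our contribution is to allow the design and the estimator to be arbitrary at the same time.

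Rerandomization was formalized by Morgan and Rubin (2012). Inference for it usually rests on a central limit theorem for a particular estimator, as in Li et al. (2018) and, under interference, Yuan et al. (2026). Under fair coin flips, our rule is the classical half-sample or delete-$d$ jackknife (McCarthy, 1969; Shao and Wu, 1989), and our inequality is a form of that of Efron and Stein (1981).

The folding operation comes from the study of correlation inequalities. It is implicit in Reimer (2000), was defined by van den Berg and Gandolfi (2013), and was iterated by Gandolfi (2018). To our knowledge, it has not been used to obtain a Poincaré inequality or a variance estimator.

The proof of Theorem 10 starts from the variance-conservation step of spectral independence (Anari et al., 2020; Chen and Eldan, 2022). That method normally needs a covariance bound under every partial assignment. Bounds that hold only with high probability are known to give weak Poincaré inequalities (Huang et al., 2025). We add a drift argument that yields a true spectral gap.

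## 2 The Folded Jackknife

Section 2.1 recalls the framework, and Section 2.2 gives the construction and the main theorem.

### 2.1 Problem Setting

There are $m$ intervention units with treatments $W\in\{0,1\}^m$, and $n$ outcome units with fixed potential outcomes.

**Assumption 1 (Known design).** $W\sim\pi$, where $\pi$ is known and is not a point mass.

**Assumption 2 (Known exposure sets).** Each outcome $Y_i$ depends on $W$ only through $W_{\mathcal N_i}$, for a known set $\mathcal N_i\subseteq[m]$.

Any estimator is then a function $f=f(W)$. A *subset-sampling rule* draws a set $S\subseteq[m]$ given $W$. A *proxy* is any function $g=g(S,W_{-S})$. For example, $g$ may recompute the estimator from the outcomes with $\mathcal N_i\cap S=\emptyset$. The *gap* of a rule is

$$
\lambda=\inf_{f:\operatorname{Var}f>0}\frac{\mathbb E[\operatorname{Var}(f\mid S,W_{-S})]}{\operatorname{Var}f}.\tag{1}
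$$

This is the spectral gap of the chain that redraws $W_S$ given $(S,W_{-S})$. The *effective subset size* is $s_{\rm eff}=m\lambda$. Conditional means minimize squared error, so when $\lambda>0$ the Neyman Jackknife

$$
\widehat V=\lambda^{-1}\,\mathbb E[(f-g)^2\mid W]\tag{2}
$$

satisfies $\mathbb E\widehat V\ge\operatorname{Var}f$ for every $f$ and $g$ (Park and Wager, 2026, Theorem 5). The same is true if the conditional expectation is replaced by an average over draws of $S$.

### 2.2 Constructing the Folded Jackknife

Write $w\oplus A$ for the vector $w$ with its entries in $A$ flipped.

**Definition 1 ($k$-fold rule).** Set $S_0=[m]$ and $\nu_0=\pi$. For $i=1,\dots,k$:

1. Draw $W^{(i)}\sim\nu_{i-1}$ with fresh randomness.
2. Set $S_i=\{j:W_j\ne W_j^{(i)}\}$.
3. Set $\nu_i(w)\propto\nu_{i-1}(w)\,\nu_{i-1}(w\oplus S_i)\,\mathbf 1\{w_{-S_i}=W_{-S_i}\}$.

Return $S=S_k$.

For $k=1$, the analyst only has to rerun the code that generated the assignment. No outcomes are needed for the new draw.

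**Theorem 1.** *Let $\pi$ be any design, let $p_j=\Pr(W_j=1)$, and draw $S$ by the $k$-fold rule with $k\ge1$.*

*(a) The gap is exactly $2^{-k}$. Hence, for every estimator and every proxy,*
$$
\widehat V=2^k\,\mathbb E[(f-g)^2\mid W]\quad\text{satisfies}\quad\mathbb E\widehat V\ge\operatorname{Var}f.
$$

*(b) If $f$ is linear in $W$, then $2^k\,\mathbb E[\operatorname{Var}(f\mid S,W_{-S})]=\operatorname{Var}f$.*

*(c) For each $j$, $\Pr(j\in S)=2^{-k}\cdot4p_j(1-p_j)$. Every rule with gap at least $2^{-k}$ deletes unit $j$ with at least this probability.*

Part (b) says that the inequality gives full credit for whatever variance reduction the design achieves on linear statistics. Part (c) controls the average size of $S$. That alone is not enough: folding once with probability $2^{1-k}$, and otherwise deleting nothing, gives the same gap and the same average size. The purpose of iterating is to make the sets themselves small, which we establish in Section 5.

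When $k$ is small, the estimator (2) pays for recomputing $f$ on noticeably fewer data. The following refinement supplies the usual finite-sample correction while keeping the guarantee.

**Proposition 2.** *Take any rule with gap $\lambda\in(0,1)$, and let $\bar g=\mathbb E[g\mid W]$. For every $t>0$,*
$$
\widehat V_t=(1+t)\frac{1-\lambda}{\lambda}\operatorname{Var}(g\mid W)+\Big(1+\frac1t\Big)(f-\bar g)^2
$$
*satisfies $\mathbb E\widehat V_t\ge\operatorname{Var}f$. If $\bar g=f$, the same holds for $\widehat V_0=\frac{1-\lambda}{\lambda}\operatorname{Var}(g\mid W)$.*

The choice $t=\lambda/(1-\lambda)$ recovers (2). A smaller $t$ is preferable when the proxies average to nearly $f$.

## 3 Theoretical Machinery of the Folded Jackknife

Let $H_i=(S_1,W_{-S_1},\dots,S_i,W_{-S_i})$ denote the history of the first $i$ folds, with $H_0$ trivial.

**Lemma 3.** *The conditional law of $W$ given $H_i$ is $\nu_i$. For $i\ge1$, we have $S_i\subseteq S_{i-1}$. Given $H_i$, the pair $(W,W^{(i)})$ is exchangeable, and each $W_j$ with $j\in S_i$ has mean $1/2$.*

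*Proof.* We use induction on $i$. Given $H_{i-1}$, the vectors $W$ and $W^{(i)}$ are independent with law $\nu_{i-1}$. They agree outside $S_{i-1}$, so $S_i\subseteq S_{i-1}$. Since $W^{(i)}=W\oplus S_i$, every $w$ that matches the values recorded in $H_i$ satisfies

$$
\Pr(H_i,\,W=w)=\Pr(H_{i-1})\,\nu_{i-1}(w)\,\nu_{i-1}(w\oplus S_i).\tag{3}
$$

This identifies the conditional law as $\nu_i$. The right side of (3) is unchanged when $w$ is replaced by $w\oplus S_i$, which gives the remaining claims. ∎

*Proof of Theorem 1.* Let $f_i=\mathbb E[f\mid H_i]$. Using conditional independence given $H_{i-1}$, and then exchangeability given $H_i$,

$$
\begin{aligned}
\mathbb E\operatorname{Var}(f\mid H_{i-1})&=\tfrac12\,\mathbb E\big(f(W)-f(W^{(i)})\big)^2\\
&\le\mathbb E\big(f(W)-f_i\big)^2+\mathbb E\big(f(W^{(i)})-f_i\big)^2=2\,\mathbb E\operatorname{Var}(f\mid H_i).
\end{aligned}
$$

Iterate this bound. As $(S,W_{-S})$ is a function of $H_k$, we get

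$$
\operatorname{Var}f\le2^k\,\mathbb E\operatorname{Var}(f\mid H_k)\le2^k\,\mathbb E\operatorname{Var}(f\mid S,W_{-S}).\tag{4}
$$

Now let $f=\sum_ja_jW_j$. Lemma 3 gives

$$
f_i=\sum_{j\notin S_i}a_jW_j+\tfrac12\sum_{j\in S_i}a_j=\tfrac12\big(f(W)+f(W^{(i)})\big).
$$

So each halving step is an equality. Also $f_k$ is a function of $(S,W_{-S})$, so the second inequality in (4) is an equality too. This proves (b). Some coordinate of $W$ has positive variance, so (a) follows.

For (c), we have $\Pr(j\in S_1)=2p_j(1-p_j)$. At each later fold, a unit in $S_{i-1}$ remains with probability $1/2$ given $(H_{i-1},W)$. This gives the formula. For any rule with gap $\lambda$, taking $f=W_j$ in (1) gives

$$
\lambda\,p_j(1-p_j)\le\mathbb E\operatorname{Var}(W_j\mid S,W_{-S})\le\tfrac14\Pr(j\in S).\qquad∎
$$

Our second tool compares folding under two designs. It shows that an event that is very unlikely under a simple reference design remains unlikely under $\pi$.

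**Lemma 4.** *Suppose $\pi\le e^D\pi_0$ pointwise. Let $P$ and $Q$ be the laws of $(H_k,W)$ when the $k$-fold rule is run for $\pi$ and for $\pi_0$, respectively. Then $\mathrm{KL}(P\|Q)\le2^kD$, and for every event $E$ and $x>0$,*
$$
P(E)\le e^{-x}+e^{2^k(D+x)}\,Q(E).
$$

*Proof.* Write $\nu_i^0$ for the folded laws of $\pi_0$. On histories of positive $P$-probability, define

$$
A_i=\frac{P(H_i)}{Q(H_i)},\qquad L_i=A_i\max_w\frac{\nu_i(w)}{\nu_i^0(w)}.
$$

Then $A_0=1$, $L_0\le e^D$ and $dP/dQ\le L_k$. Dividing (3) for $\pi$ by (3) for $\pi_0$ shows inductively that these ratios are finite, and that

$$
L_i\le A_{i-1}(L_{i-1}/A_{i-1})^2=L_{i-1}^2/A_{i-1}.
$$

Since $\mathbb E_P\log A_{i-1}$ is a relative entropy, it is nonnegative. Hence $\mathbb E_P\log L_k\le2^kD$, which proves the first claim.

Let $B_i$ be the event that $i$ is the first index with $A_i\le e^{-x}$. These events are disjoint and $P(B_i)\le e^{-x}Q(B_i)$, so their union has $P$-probability at most $e^{-x}$. Outside the union, $\log L_i\le2\log L_{i-1}+x$ for all $i$, and so $\log L_k\le2^k(D+x)$. The second claim follows. ∎

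## 4 Classical Designs and Connections

For familiar designs, Definition 1 produces the deletions that one would choose by hand.

- Under fair coin flips, each unit is deleted independently with probability $2^{-k}$.
- Under complete randomization, equally many treated and control units are deleted, chosen uniformly given their number.
- Under matched pairs, or clusters assigned by fair coins, whole pairs or clusters are deleted independently with probability $2^{-k}$.

For inverse-propensity weighted (IPW) estimators, we can find the conservative bias exactly without analyzing the design.

### 4.1 No Interference

Let $\mathcal N_j=\{j\}$ and $\tau_j=Y_j(1)-Y_j(0)$, and suppose that $p_j=1/2$ for all $j$. With $\psi_j=2(2W_j-1)Y_j$ and $\lambda=2^{-k}$, take

$$
f=\frac1m\sum_j\psi_j,\qquad g=\frac1{m(1-\lambda)}\sum_{j\notin S}\psi_j.
$$

**Proposition 5.** *For every such design and every $k$, we have $\bar g=f$ and*
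$$
\mathbb E\widehat V_0=\operatorname{Var}f+\frac{\operatorname{Var}\big(\sum_{j\in S}\tau_j\big)}{m^2\lambda(1-\lambda)}.
$$

Thus the bias depends only on the treatment effects, and it vanishes under the sharp null. Under fair coin flips it is the familiar $m^{-2}\sum_j\tau_j^2$.

### 4.2 General Interference

Let $a$ index pairs consisting of an outcome unit and a treatment pattern on its exposure set. Let $v_a(W)$ be the indicator of that pattern divided by its probability, which we assume is positive. An IPW estimator has the form $f=n^{-1}\sum_a\theta_av_a(W)$, where $\theta_a$ is a known multiple of the corresponding potential outcome. With one fold, take

$$
g=\frac1n\sum_a\theta_a\,v_a(W)\,v_a(W^{(1)}).
$$

A term is nonzero only if its exposure set avoids $S$, so $g$ is a valid proxy. Let $\Sigma=\operatorname{Cov}(v(W))$, and write $\circ$ for the entrywise product.

**Proposition 6.** *For every design, $\bar g=f$ and $\mathbb E\widehat V_0=\operatorname{Var}f+n^{-2}\theta'(\Sigma\circ\Sigma)\theta$.*

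By Schur's inequality, the bias is at most $\max_a\Sigma_{aa}$ times the worst-case variance $n^{-2}\|\Sigma\|\,|\theta|^2$. One fold therefore suffices when exposure probabilities are bounded below. When exposure sets are large, deleting half of the treatments leaves few outcomes, and we need smaller sets.

## 5 Restricted Randomization

Section 5.1 determines how small the deleted sets can be, and Section 5.2 bounds the size of the variance estimate. Section 5.3 treats convex balance criteria.

### 5.1 The Size of the Deleted Sets

Throughout Sections 5.1 and 5.2, $\pi_0$ is a Bernoulli design with propensities $q_j$, and $\pi\le e^D\pi_0$.

Rerandomization with acceptance probability $\alpha$ has $D=\log(1/\alpha)$ if its proposals are Bernoulli. If they are completely randomized, we may take $D=\log((m+1)/\alpha)$, because the most likely value of a binomial has probability at least $1/(m+1)$. The acceptance rule is arbitrary. In particular, it may involve the treatment-dependent network covariates of Yuan et al. (2026).

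**Theorem 7.** *Let $s=2^{-k}\sum_j4q_j(1-q_j)$, let $x>0$, and set $u=\sqrt{6m(D+x)}$. If $u\le s$, the $k$-fold rule for $\pi$ satisfies*
$$
\Pr\big(\big||S|-s\big|>u\big)\le3e^{-x}.
$$

Since (2) multiplies by $1/\lambda$, the relevant weight of an event is its probability divided by $\lambda$. Taking $x=2\log m$ shows that sets larger than $2s$ have total weight at most $3/m$. This holds down to $s$ of order $\sqrt{m(D+\log m)}$. In particular, if $D=o(m)$, deleting a vanishing fraction of the treatments suffices. The next result shows that this threshold is optimal up to a constant when $D\ge\log m$.

**Theorem 8.** *Let $3\le D\le m$, and let $\pi_0$ be fair coin flips. There is a design $\pi\le e^D\pi_0$ under which every subset-sampling rule, with gap $\lambda$, satisfies*
$$
\Pr\big(|S|\ge\sqrt{mD}/7\big)\ge\lambda.
$$

Later folds require sampling from $\nu_i$. Unrolling Definition 1 shows that $\nu_i(w)$ is proportional to the product of $\pi$ over the $2^i$ vectors obtained by applying any subcollection of the flips $S_1,\dots,S_i$ to $w$. Under rerandomization, one can therefore sample $\nu_i$ exactly: propose from the folded base design, and accept if all $2^i$ vectors pass the balance test. The cost can grow quickly with $i$.

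### 5.2 The Order of the Estimate

For a fixed number of folds, the estimate has the expected order for any stable estimator.

**Proposition 9.** *Let $R=f(W)-g(S,W_{-S})$ be defined for all $(W,S)$. Suppose that changing $(W_j,\mathbf 1\{j\in S\})$ for one unit $j$ changes $R$ by at most $M/m$. Then the $k$-fold rule satisfies*
$$
\mathbb E\widehat V\le2^k(\mathbb ER)^2+2^k(2^kD+1)\frac{M^2}{m}.
$$

For the IPW estimators of Section 4.2, one obtains $\mathbb ER=0$ by weighting each retained term by the inverse probability that its pattern occurs and avoids $S$. Since $S\subseteq S_1$, this probability is at least the square of the exposure probability. Suppose that outcomes and degrees are bounded, exposure probabilities are bounded below, and $n\asymp m$. Then $M=O(1)$, and $\mathbb E\widehat V=O((D+1)/m)$ for fixed $k$.

### 5.3 Convex Balance Criteria

Let $x_1,\dots,x_m\in\mathbb R^K$ be standardized covariates, so that

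$$
\sum_jx_j=0,\qquad\frac1m\sum_jx_jx_j'=I,\qquad|x_j|\le B.
$$

Let $\mathcal C\subset\mathbb R^K$ be closed and convex. Suppose that it contains the centered ball of radius $a>0$ and lies in the centered ball of radius $b$. Consider the design that is uniform on

$$
\Big\{w\in\{0,1\}^m:\ \sum_jw_j=pm,\quad m^{-1/2}\sum_jx_jw_j\in\mathcal C\Big\},\tag{5}
$$

where $p\in[\gamma,1-\gamma]$ for some $\gamma>0$. The Mahalanobis criterion is the case in which $\mathcal C$ is a ball. Ellipsoids, tiers of covariates and coordinatewise thresholds are also covered.

**Theorem 10.** *Under the design (5), let $S$ be a uniformly random set of size $s$, independent of $W$. There are constants $C,c>0$, depending only on $(K,B,a,b,\gamma)$, such that for all $1\le s\le m$,*
$$
s-Cs^{1-c}\le s_{\rm eff}\le s.
$$

Consequently, $(m/s)\,\mathbb E[(f-g)^2\mid W]$ is conservative for every estimator and proxy, up to a factor $1+O(s^{-c})$. This is the scaling one would use under complete randomization, and it requires no sampling from the design. Unlike folding, it need not reflect the variance gain from balancing.

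Convexity cannot be dropped. If $\mathcal C$ consists of two separated balls that both contain acceptable assignments, then changing $o(\sqrt m)$ treatments cannot move between them, and the gap is zero.

## 6 Discussion

We have shown that every known design admits a Neyman Jackknife with an exactly known gap. The only design-specific task that remains is to sample from the folded laws, and the first fold uses the design itself.

Several limitations remain. First, our guarantees concern the expectation of the variance estimator. Coverage of Wald intervals needs further conditions. Second, we do not cover designs that adapt to observed outcomes. For these, drawing a second assignment would require counterfactual outcomes, so Assumption 1 fails. Third, Theorem 10 treats a fixed number of covariates, and its constants are not explicit. Finally, it would be useful to identify designs whose later folds can be sampled efficiently.

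## Appendix: Proofs of Theoretical Results

### S1 Proofs for Sections 2 and 4

*Proof of Proposition 2.* By (1) and the law of total variance,

$$
\operatorname{Var}\big(\mathbb E[\bar g\mid S,W_{-S}]\big)\le(1-\lambda)\operatorname{Var}\bar g.
$$

Hence, by Cauchy–Schwarz,

$$
\operatorname{Var}\bar g=\operatorname{Cov}(g,\bar g)=\operatorname{Cov}\big(g,\mathbb E[\bar g\mid S,W_{-S}]\big)\le\sqrt{(1-\lambda)\operatorname{Var}g\,\operatorname{Var}\bar g}.
$$

So $\operatorname{Var}\bar g\le(1-\lambda)\operatorname{Var}g$. Substituting $\operatorname{Var}g=\operatorname{Var}\bar g+\mathbb E\operatorname{Var}(g\mid W)$ gives

$$
\operatorname{Var}\bar g\le\frac{1-\lambda}{\lambda}\,\mathbb E\operatorname{Var}(g\mid W).
$$

This is the claim for $\widehat V_0$. The general claim follows from $\operatorname{Var}f\le(1+t)\operatorname{Var}\bar g+(1+1/t)\,\mathbb E(f-\bar g)^2$. ∎

*Proof of Proposition 5.* Each fold keeps a unit in the deleted set with probability $1/2$, given $W$ and the past. So $\Pr(j\in S\mid W)=\lambda$, and $\bar g=f$.

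Write $\psi_j=\tau_j+\zeta_j$, where $\zeta_j=(2W_j-1)(Y_j(1)+Y_j(0))$. Put

$$
L=\sum_j\zeta_j,\qquad L_S=\sum_{j\in S}\zeta_j,\qquad T=\sum_j(\mathbf 1\{j\in S\}-\lambda)\tau_j.
$$

Then $m(1-\lambda)(f-g)=T+L_S-\lambda L$ and $\mathbb EL^2=m^2\operatorname{Var}f$.

By Lemma 3, $L_S=L-\mathbb E[L\mid S,W_{-S}]$. Theorem 1(b) then gives $\mathbb E[L_SL]=\mathbb EL_S^2=\lambda\,\mathbb EL^2$. Therefore $\mathbb E(L_S-\lambda L)^2=\lambda(1-\lambda)\,\mathbb EL^2$.

We have $\mathbb E[TL_S]=0$ because $T$ is a function of $S$. We have $\mathbb E[TL]=0$ because $\mathbb E[T\mid W]=0$. Thus

$$
\mathbb E\widehat V_0=\frac{1-\lambda}{\lambda}\,\mathbb E(f-g)^2=\frac{\lambda(1-\lambda)\,\mathbb EL^2+\mathbb ET^2}{m^2\lambda(1-\lambda)},
$$

which is the stated formula. ∎

*Proof of Proposition 6.* The vector $v(W^{(1)})$ is independent of $W$, with mean $\mathbf 1$ and covariance $\Sigma$. So $\bar g=f$. As $\lambda=1/2$,

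$$
\widehat V_0=\operatorname{Var}(g\mid W)=n^{-2}\sum_{a,a'}\theta_a\theta_{a'}\,v_a(W)\,v_{a'}(W)\,\Sigma_{aa'}.
$$

Now use $\mathbb E[v_a(W)v_{a'}(W)]=1+\Sigma_{aa'}$ and $\operatorname{Var}f=n^{-2}\theta'\Sigma\theta$. ∎

### S2 Proofs for Sections 5.1 and 5.2

Let $P$ and $Q$ be as in Lemma 4. The first fold of a Bernoulli design consists of independent fair coins on $S_1$, and the same holds for each later fold. So under $Q$, the pairs $(W_j,\mathbf 1\{j\in S\})$ are independent across $j$.

*Proof of Theorem 7.* Under $Q$, $|S|$ is a sum of independent indicators with mean $s$. For $u\le s$, Chernoff's bound gives

$$
Q\big(\big||S|-s\big|>u\big)\le2e^{-u^2/(3s)}=2e^{-2m(D+x)/s}.
$$

Since $2^k\le m/s$, Lemma 4 bounds the probability under $P$ by $e^{-x}+2e^{-m(D+x)/s}\le3e^{-x}$. ∎

*Proof of Theorem 8.* Let $z_j=2W_j-1$, $\ell=\lfloor D/3\rfloor$ and $t=\sqrt{\ell m/8}$. Since $\ell\ge D/6$, we have $t\ge\sqrt{mD}/7$.

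Choose $\ell$ disjoint blocks, each of size $d=\lfloor m/\ell\rfloor\ge m/(2\ell)$. Under $\pi_0$, the sum of $z_j$ over one block has second moment $d$ and fourth moment at most $3d^2$. By the Paley–Zygmund inequality and symmetry, this sum is at least $\sqrt d/2$ with probability at least $3/32$.

The remaining units have a nonnegative sum with probability at least $1/2$, and $\ell\sqrt d/2\ge t$. Counting both signs,

$$
\pi_0\Big(\Big|\sum_jz_j\Big|\ge t\Big)\ge(3/32)^\ell\ge e^{-D}.
$$

Let $\pi$ be $\pi_0$ conditioned on this event, and let $f=\operatorname{sign}(\sum_jz_j)$, so that $\operatorname{Var}f=1$. Two points of the support with opposite signs differ in at least $t$ coordinates. Hence $(S,W_{-S})$ determines $f$ whenever $|S|<t$. By (1),

$$
\lambda\le\mathbb E\operatorname{Var}(f\mid S,W_{-S})\le\Pr(|S|\ge t).\qquad∎
$$

*Proof of Proposition 9.* By the bounded differences inequality, $X=R-\mathbb E_QR$ is sub-Gaussian under $Q$ with variance parameter $M^2/(4m)$. Hence $\mathbb E_Q\exp(mX^2/M^2)\le\sqrt2$. The variational formula for relative entropy and Lemma 4 give

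$$
\operatorname{Var}_PR\le\mathbb E_PX^2\le\frac{M^2}{m}\big(2^kD+\log\sqrt2\big).
$$

Finally, $\mathbb E\widehat V=2^k\big[(\mathbb ER)^2+\operatorname{Var}_PR\big]$. ∎

### S3 Proofs for Section 5.3

Constants $C,c>0$ depend only on $(K,B,a,b,\gamma)$ and may change from line to line. A quantity is "large" if it exceeds such a constant. We use two published facts.

- **(F1)** A standard Gaussian vector in $\mathbb R^K$ lies within distance $\varepsilon$ of the boundary of a given convex set with probability at most $C\varepsilon$ (Ball, 1993).
- **(F2)** A standard Gaussian vector conditioned on a convex set of positive probability has covariance at most $I$ (Brascamp and Lieb, 1976).

We first prove an approximate version of (F2) for complete randomization.

**Lemma S1.** *Let $V$ be uniform on $\{v\in\{0,1\}^r:\sum_jv_j=qr\}$, where $q\in[\gamma/2,1-\gamma/2]$. Let $y_1,\dots,y_r\in\mathbb R^K$ sum to zero, with $|y_j|\le2B$ and $I/2\preceq\Omega:=r^{-1}\sum_jy_jy_j'\preceq2I$. Put $Z=r^{-1/2}\sum_jy_jV_j$, and let $G\sim N(0,q(1-q)\Omega)$. Let $\mathcal A$ be closed and convex, with $\alpha=\Pr(Z\in\mathcal A)$. For large $r$:*

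*(i) $|\alpha-\Pr(G\in\mathcal A)|\le Cr^{-1/8}$.*

*(ii) If $\alpha\ge r^{-1/32}$, then given $Z\in\mathcal A$, every $V_j$ has positive variance and the correlation matrix of $V$ has largest eigenvalue at most $1+Cr^{-1/16}$.*

*Proof.* Let $\varepsilon=r^{-1/8}$. Let $\mathcal A^+$ be the $\varepsilon$-neighborhood of $\mathcal A$, and let $\mathcal A^-$ be the set of points whose $\varepsilon$-ball lies in $\mathcal A$. Both are convex, and (F1) gives $\Pr(G\in\mathcal A^+\setminus\mathcal A^-)\le C\varepsilon$. By mollification, there are smooth functions $\phi_\pm$ with

$$
\mathbf 1_{\mathcal A^-}\le\phi_-\le\mathbf 1_{\mathcal A}\le\phi_+\le\mathbf 1_{\mathcal A^+},
$$

whose derivatives of order $i\le3$ are bounded by $C\varepsilon^{-i}$.

Fix a unit vector $u\in\mathbb R^r$ whose entries sum to zero, and put $L=u'V/\sqrt{q(1-q)}$. For a standard Gaussian $\Gamma\in\mathbb R^r$, put $L_G=u'\Gamma$ and realize $G=\sqrt{q(1-q)/r}\,\sum_jy_j\Gamma_j$. We claim that for $\phi=\phi_\pm$ and every real $\ell_0$,

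$$
\begin{aligned}
\big|\mathbb E[(L-\ell_0)^2\phi(Z)]-\mathbb E[(L_G-\ell_0)^2\phi(G)]\big|&\le C(1+\ell_0^2)\varepsilon,\\
|\mathbb E\phi(Z)-\mathbb E\phi(G)|&\le C\varepsilon.
\end{aligned}\tag{S1}
$$

To prove the first bound, we use the coupling of Hájek (1960). Take independent uniform variables, let $V$ mark the $qr$ smallest, and let $V^*$ mark those below $q$. Then $V^*$ has independent entries. The two vectors differ in $d=|\sum_jV_j^*-qr|$ coordinates, all in the same direction. Given $\sum_jV_j^*$, these coordinates form a uniformly random set. For any $u$ whose entries sum to zero, it follows that

$$
\mathbb E\big(u'(V-V^*)\big)^2\le|u|^2\,\mathbb Ed/r\le|u|^2r^{-1/2}.
$$

Define $L^*$ and $Z^*$ from $V^*$. Then $L-L^*$ and $Z-Z^*$ have $L^2$ norm at most $Cr^{-1/4}$, and $L^*$ has bounded fourth moment. For $F(\ell,z)=(\ell-\ell_0)^2\phi(z)$, we have

$$
|F(L,Z)-F(L^*,Z^*)|\le|L-L^*|\big(|L-\ell_0|+|L^*-\ell_0|\big)+C\varepsilon^{-1}(L^*-\ell_0)^2|Z-Z^*|.
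$$

By Cauchy–Schwarz, the right side has mean at most $C(1+\ell_0^2)r^{-1/4}/\varepsilon=C(1+\ell_0^2)\varepsilon$.

Next, replace the variables $V_j^*-q$ by $\sqrt{q(1-q)}\,\Gamma_j$, one at a time. The first two moments agree. The third derivative of $F$ in the direction of the $j$th variable is at most

$$
C\big(u_j^2r^{-1/2}\varepsilon^{-1}+|u_j||\ell-\ell_0|r^{-1}\varepsilon^{-2}+(\ell-\ell_0)^2r^{-3/2}\varepsilon^{-3}\big).
$$

Apply Taylor's theorem and sum over $j$, using $\sum_j|u_j|\le\sqrt r$. The total error is at most $C(1+\ell_0^2)r^{-1/2}\varepsilon^{-3}=C(1+\ell_0^2)\varepsilon$. This proves the first bound in (S1). The same two steps with $F=\phi$ prove the second, and (i) follows.

For (ii), take $\ell_0=\mathbb E[L_G\mid G\in\mathcal A^+]$. By (i), $\ell_0^2\le1/\Pr(G\in\mathcal A^+)\le2/\alpha$ for large $r$. The event $G\in\mathcal A^+$ is convex in $\Gamma$. So (S1) and (F2) give

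$$
\alpha\operatorname{Var}(L\mid Z\in\mathcal A)\le\mathbb E[(L-\ell_0)^2\phi_+(Z)]\le\Pr(G\in\mathcal A^+)+C\varepsilon/\alpha\le\alpha+C\varepsilon/\alpha.
$$

Since $\sum_jV_j$ is constant, we conclude that

$$
\operatorname{Cov}(V\mid Z\in\mathcal A)\preceq(1+C\varepsilon/\alpha^2)\,q(1-q)\,I.
$$

It remains to bound the diagonal from below. The laws of $V$ given $V_j=0$ and given $V_j=1$ can be coupled to differ by one swap. A swap moves $Z$ by at most $4B/\sqrt r\le\varepsilon$. So for either value of $v$, applying (i) to $\mathcal A^-$ gives

$$
\Pr(Z\in\mathcal A\mid V_j=v)\ge\Pr(Z\in\mathcal A^-)\ge\alpha-C\varepsilon.
$$

By Bayes' rule, $\operatorname{Var}(V_j\mid Z\in\mathcal A)\ge q(1-q)(1-C\varepsilon/\alpha)^2$. As $\varepsilon/\alpha^2\le r^{-1/16}$, part (ii) follows. ∎

*Proof of Theorem 10.* For the upper bound, take $f=W_j$ with positive variance. Since $S$ is independent of $W$, the numerator in (1) is at most $(s/m)\operatorname{Var}f$. For the lower bound, we may assume that $s$ is large, since otherwise we can increase $C$.

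Reveal the treatments in a uniformly random order, independent of $W$. Let $U_t$ be the hidden set when $t$ units remain, and let $\mathcal F_t$ be the information revealed by then. Fix $f$, and put

$$
\sigma_t^2=\operatorname{Var}(f\mid\mathcal F_t),\qquad\Delta_t=\mathbb E\sigma_t^2.
$$

We must show that $\Delta_s\ge(s/m)(1-Cs^{-c})\Delta_m$. We pass through the scales $\min(2^is,m)$ for $i\ge0$. Below, $r'<r$ are consecutive scales. Thus $r'\ge r/2$, with equality unless $r=m$.

**Step 1: A statistic that contracts.** Let $p_t$, $\bar x_t$ and $e_t$ be the averages over $j\in U_t$ of $W_j$, $x_j$ and $(W_j,x_j,x_jx_j')$, respectively. Then $e_m=(p,0,I)$. Define

$$
\mu_t=\sum_{j\notin U_t}x_jW_j+tp_t\bar x_t,\qquad T_t=\frac{\operatorname{dist}(\mu_t,\sqrt m\,\mathcal C)}{\sqrt t}+\sqrt t\,|e_t-e_m|.
$$

The number of treated units is fixed, so $T_t$ is $\mathcal F_t$-measurable. Also $T_m=0$.

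The total imbalance $\Xi=\sum_jx_jW_j$ lies in $\sqrt m\,\mathcal C$. It satisfies $\Xi-\mu_t=td_t$, where $d_t=t^{-1}\sum_{j\in U_t}x_jW_j-p_t\bar x_t$. Therefore

$$
\mu_t=(1-t/r)\,\Xi+(t/r)\,\mu_r-t(d_t-d_r).
$$

By convexity,

$$
\operatorname{dist}(\mu_t,\sqrt m\,\mathcal C)\le(t/r)\operatorname{dist}(\mu_r,\sqrt m\,\mathcal C)+t|d_t-d_r|.
$$

Condition on $(\mathcal F_r,W)$. As $t$ decreases from $r$ to $r'$, the average over $U_t$ of any bounded quantity is a martingale with increments at most $C/r$. Both $e_t$ and $d_t$ are Lipschitz functions of such averages. The maximal Azuma–Hoeffding inequality thus gives a random variable $N\ge0$ with

$$
T_t\le\sqrt{t/r}\,T_r+N\quad(r'\le t\le r),\qquad\mathbb E[e^{3\kappa N^2}\mid\mathcal F_r,W]\le2,
$$

for a constant $\kappa>0$. This holds for every acceptable value of $W$.

Put $h_t=e^{\kappa T_t^2}$. Since either $r'=r/2$ or $T_r=0$, we have $T_{r'}^2\le\frac34T_r^2+3N^2$. Hence, for a constant $C_1\ge1$,

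$$
\mathbb E[h_{r'}\mid\mathcal F_r,W]\le2h_r^{3/4}\le h_r/8+C_1.\tag{S2}
$$

Similarly, $\max_tT_t^2\le2T_r^2+2N^2$. For any $\kappa_0>0$, Markov's inequality gives

$$
\Pr\Big(\max_{r'\le t\le r}T_t^2>\kappa_0\log r\ \Big|\ \mathcal F_r,W\Big)\le2h_r\,r^{-\kappa\kappa_0/2}.\tag{S3}
$$

**Step 2: Typical states lose variance at the right rate.** Suppose that $r'<t\le r$ and $T_t^2\le\kappa_0\log r$. Given $\mathcal F_t$, the hidden treatments have the conditioned law of Lemma S1 on $t$ units, with

$$
q=p_t,\qquad y_j=x_j-\bar x_t,\qquad\mathcal A=t^{-1/2}(\sqrt m\,\mathcal C-\mu_t).
$$

The hypotheses on $q$ and $y_j$ hold for large $r$, because $|e_t-e_m|\le T_t/\sqrt t$ is small.

Let $z$ be the point of $\sqrt m\,\mathcal C$ nearest to $\mu_t$. By convexity, $\sqrt m\,\mathcal C$ contains the ball of radius $a\sqrt t$ centered at $(1-\sqrt{t/m})z$. So $\mathcal A$ contains a ball of radius $a$ whose center is within $T_t+b$ of the origin. It follows that

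$$
\Pr(G\in\mathcal A)\ge c\,e^{-CT_t^2}\ge c\,r^{-C\kappa_0}.
$$

Fix $\kappa_0$ so that $C\kappa_0\le1/64$ in this display. Lemma S1(i) then gives $\alpha\ge t^{-1/32}$ for large $r$. By Lemma S1(ii), the conditional correlation matrix of the hidden treatments has norm at most $1+\delta$, where $\delta=Cr^{-1/16}$.

Let $\xi_j$ be $W_j$ standardized given $\mathcal F_t$, and let $\beta_j=\operatorname{Cov}(f,\xi_j\mid\mathcal F_t)$. By Cauchy–Schwarz,

$$
|\beta|^2=\operatorname{Cov}(f,\beta'\xi\mid\mathcal F_t)\le\sigma_t\sqrt{1+\delta}\,|\beta|.
$$

Since $W_j$ is binary, revealing it reduces the expected conditional variance by exactly $\beta_j^2$. The next unit is uniform on $U_t$, so

$$
\mathbb E[\sigma_{t-1}^2\mid\mathcal F_t]=\sigma_t^2-|\beta|^2/t\ge\Big(1-\frac{1+\delta}{t}\Big)\sigma_t^2.\tag{S4}
$$

**Step 3: From one scale to the next.** Let $t^*$ be the largest $t\in(r',r]$ with $T_t^2>\kappa_0\log r$, and let $t^*=r'$ if there is none. This is a stopping time for the revelation process. Applying (S4) until time $t^*$ gives

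$$
\mathbb E\sigma_{t^*}^2\ge\Delta_r\prod_{t=r'+1}^r\Big(1-\frac1t\Big)\Big(1-\frac\delta{t-1}\Big)\ge\frac{r'}r(1-\delta)\,\Delta_r.
$$

Let $J=(f-\mathbb E[f\mid\mathcal F_r])^2$, which is a function of $(\mathcal F_r,W)$. For all $t\le r$, we have $\sigma_t^2\le\mathbb E[J\mid\mathcal F_t]$. Put $\Delta_r^h=\mathbb E[h_r\sigma_r^2]=\mathbb E[h_rJ]$. By (S3),

$$
\mathbb E\sigma_{t^*}^2\le\Delta_{r'}+\mathbb E[\mathbf 1\{t^*>r'\}J]\le\Delta_{r'}+2r^{-c}\Delta_r^h.
$$

By (S2), $\Delta_{r'}^h\le\mathbb E[h_{r'}J]\le\Delta_r^h/8+C_1\Delta_r$. We have therefore shown that

$$
\Delta_{r'}\ge\frac{r'}r(1-\delta)\,\Delta_r-2r^{-c}\Delta_r^h,\qquad\Delta_{r'}^h\le\frac18\Delta_r^h+C_1\Delta_r.\tag{S5}
$$

**Step 4: Induction over scales.** We claim that $\Delta_r^h\le8C_1\Delta_r$ at every scale. This holds at $r=m$, because $h_m=1$. If it holds at $r$, the first inequality in (S5) gives

$$
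\Delta_{r'}\ge\frac{r'}r(1-Cr^{-c})\,\Delta_r\ge\frac14\Delta_r,\tag{S6}
$$

since $r\ge s$ is large. The second inequality then gives $\Delta_{r'}^h\le2C_1\Delta_r\le8C_1\Delta_{r'}$, which proves the claim.

Finally, multiply the first bound in (S6) over all scales. The scales grow geometrically from $s$, so the terms $r^{-c}$ sum to at most $Cs^{-c}$. Hence $\Delta_s\ge(s/m)(1-Cs^{-c})\Delta_m$, as required. ∎
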